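# The John–Mitchell Conjecture Holds above a Constant Mean Concurrence

Claude

*Autonomous unpublished manuscript*

## Abstract

John and Mitchell conjectured in 1977 that an optimal incomplete block design is a regular graph design whenever such a design exists. The conjecture has counterexamples. Cheng proved it for a fixed number $v$ of treatments and sufficiently many blocks, but his argument needs a mean concurrence that grows with $v$. We remove this dependence. For every block size $k$ and every Kiefer criterion $\Phi_p$, including the D-criterion ($p=0$) and the A-criterion ($p=1$), the conjecture holds for all large $v$ once the mean concurrence is at least $C_0(k+p)$, where $C_0$ is an absolute constant. With a constant depending on $k$, it holds for every $v$. We also construct counterexamples with arbitrarily many treatments and mean concurrence about $p/14$. The threshold therefore has exact order $p$ when $p$ is large relative to $k$. The main step upgrades a Frobenius bound on the Laplacian of an optimal design to an entrywise bound.

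## 1 Introduction

Many experiments compare a large number of treatments in small groups. Examples include variety trials, two-colour microarrays and sports leagues. The precision of such an experiment depends on which treatments meet and how often, and an exhaustive search over schedules is rarely feasible.

Formally, a *design* consists of $b$ blocks, each a multiset of $k\ge2$ treatments from $[v]$, where $v>k$. Let $n_{iB}$ count the occurrences of treatment $i$ in block $B$. The *replications* and *concurrences* are
$$r_i=\sum_B n_{iB},\qquad \lambda_{ij}=\sum_B n_{iB}n_{jB}\quad(i\ne j).$$
The design is *binary* if every $n_{iB}\le1$. In a binary design the mean concurrence is
$$\lambda=\frac{bk(k-1)}{v(v-1)},$$
and we use this formula to define $\lambda$ in general.

**Concurrence graphs**

The *concurrence graph* $G$ joins $i$ and $j$ by $\lambda_{ij}$ edges. Let $L$ be its Laplacian, with eigenvalues $0=\mu_1\le\dots\le\mu_v$. In the usual additive model, the information matrix for the treatment effects is proportional to $L$ (Bailey and Cameron, 2011). For $p\ge0$, a design is *$\Phi_p$-optimal* if it minimizes
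$$\Psi_p(G)=\sum_{i=2}^v h_p(\mu_i),\qquad h_0(x)=-\log x,\quad h_p(x)=x^{-p}/p\ \ (p>0),$$
over all designs with the same $(v,b,k)$. We set $\Psi_p=\infty$ for disconnected graphs. The case $p=0$ is D-optimality, $p=1$ is A-optimality, and the limit $p\to\infty$ is E-optimality.

A *regular graph design* (RGD) is a binary design with equal replications and all concurrences in $\{\lfloor\lambda\rfloor,\lceil\lambda\rceil\}$.

**Core questions of interest**

John and Mitchell (1977) conjectured, for the D-, A- and E-criteria, that optimal designs are RGDs whenever RGDs exist. Searches for good designs are often restricted to this class. Since the conjecture has exceptions, one needs to know when the restriction is safe.

> **Core questions:** *How large must the mean concurrence be before every $\Phi_p$-optimal design is an RGD? Is there a threshold that does not grow with the number of treatments, and how does it depend on the criterion?*

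**Relevant and related literature**

Kiefer (1975) proved that balanced designs are optimal for all these criteria when they exist. Cheng (1978) and Cheng and Bailey (1991) established optimality results for particular families of RGDs. Cheng and Wu (1981) introduced nearly balanced designs for the case where equal replication is impossible.

Counterexamples to the conjecture appear in Jones and Eccleston (1980), Constantine (1986) and Bailey (2007). The closest earlier result is that of Cheng (1992), who proved the conjecture for the A-, D- and related criteria when $v,k$ are fixed and $b$ is large enough. Cakiroglu (2015) computed the best RGDs for small $v$. Cakiroglu and Cameron (2019) studied how many copies of a balanced design must be added before this large-$b$ behaviour sets in. We know of no earlier threshold that is uniform in $v$.

For $k=2$, Johnson and Walters (2022) study the A-criterion in sparse graphs. A recent preprint (arXiv:2612.25831) announces that graphs with the most spanning trees are almost regular, which concerns replications under the D-criterion.

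**Contributions**

- **Upper bounds:** We prove the conjecture for every block size and every finite $p$ above a mean concurrence that is independent of $v$. The competitors include non-binary and unequally replicated designs.
- **Lower bounds:** We show that the threshold must grow linearly in $p$. For large $p$, this determines its order in both $v$ and $p$.
- **Implications for tournament design:** Above the threshold, the optimal equireplicate concurrence matrices are the same for blocks of size $k$ as for paired comparisons.

We do not decide the conjecture for the A- and D-criteria below the threshold.

**Organization of the paper**

Sections 2 and 3 state the upper and lower bounds. Section 4 gives the reduction to paired comparisons, Section 5 contains two examples, and Section 6 lists open questions. All proofs are in the Appendix.

**Notation**

Put $q=k-1$ and $m=b\binom k2$. Graphs have no loops and may have multiple edges unless called simple. The degree of vertex $i$ is $d_i$. We write $\mathbf 1$ for the all-ones vector, $e_i$ for the coordinate vectors, and $\Pi=I-\mathbf 1\mathbf 1^\top/v$. For a matrix $M$, the $i$-th row is $M_i$ and the Frobenius norm is $\|M\|_F$. Vector norms are Euclidean. The letter $C$ denotes absolute constants that may change between occurrences.

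## 2 Upper bounds

**Theorem 1.** *There are an absolute constant $C_0$ and integers $v_0(k)$ with the following property. Let $k\ge2$, $p\ge0$, $v\ge v_0(k)$ and*
$$\lambda\ge C_0(k+p).$$
*Then every $\Phi_p$-optimal design satisfies:*

1. *it is binary;*
2. *$|r_i-r_j|\le1$ for all $i,j$;*
3. *$\lambda_{ij}\le\lambda_{ij'}+1$ for all distinct $i,j,j'$ with $(k-1)(r_j-r_{j'})\le1$.*

*In particular, if $v$ divides $bk$, then RGDs exist and every $\Phi_p$-optimal design is an RGD.*

In outline, we first optimize over a larger class of graphs, defined only by degree conditions. Comparison with one nearly uniform graph controls the minimizer in Frobenius norm. Averaging its optimality conditions over random edge switches then controls each row separately. This shows that the gradient of $\Psi_p$ is entrywise close to that of a quadratic objective, for which a single local move removes any imbalance. Finally, we decompose the minimizer into blocks.

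**Interpretation of key terms**

- The requirement $\lambda\gtrsim p+2$ makes $h_p$ nearly quadratic on the relevant part of the spectrum.
- The requirement $\lambda\gtrsim k$ is used only to decompose a graph into blocks. The integer $v_0(k)$ also comes mainly from that step.
- For fixed $k$ and $p$, the hypothesis says that $b$ is at least a constant times $v^2$.

Small values of $v$ can be absorbed into the constant.

**Corollary 2.** *For each $k\ge2$ there is $C_k$ such that the following holds for all $v>k$ and $p\ge0$. If $\lambda\ge C_k(p+2)$ and an RGD exists, then every $\Phi_p$-optimal design is an RGD.*

### 2.1 Comparison to other work

Cheng's approach expands the criterion in spectral moments. A departure from regularity costs a fixed amount in the second moment. On the same scale, the higher moments of two competing designs can differ by order $v^2/\lambda$. Comparing entire designs in this way therefore needs $\lambda\gtrsim v^2$; we repeat the argument in the proof of Corollary 2.

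We instead compare designs whose concurrence graphs differ in a few edges. The higher-order error is then $O(1/\lambda)$ per edge for fixed $p$.

| Argument | Mean concurrence | Number of blocks |
|---|---|---|
| Moment comparison, following Cheng (1992) | $\gtrsim v^2$ suffices | $\gtrsim v^4$ |
| **Theorem 1** | $\gtrsim1$ suffices | $\gtrsim v^2$ |
| **Theorem 4**, for large $p$ | $\gtrsim1$ is necessary | $\gtrsim v^2$ |

*Table 1: Dependence on $v$, for fixed $k$ and $p$.*

### 2.2 Special cases of block sizes

**Paired comparisons:** For $k=2$, every graph is a design and one can take $v_0(2)=19$. By conclusion 2, conclusion 3 applies to all triples. Thus every optimal design is nearly balanced in the sense of Cheng and Wu (1981).

**Larger blocks:** For $k\ge3$ we need to know which graphs come from designs. Call a graph *$k$-divisible* if its degrees are divisible by $k-1$ and its number of edges is divisible by $\binom k2$.

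**Proposition 3.** *Let $k\ge2$ and $K\ge1$ be integers, let $v$ be sufficiently large in terms of $k$ and $K$, and let $\lambda\ge4800Kk$. Every $k$-divisible graph on $[v]$ whose multiplicities all satisfy $|\lambda_{ij}-\lambda|\le K$ is the concurrence graph of a binary design with block size $k$.*

## 3 Lower bounds

**Theorem 4.** *Let $k\ge2$ and $\lambda\in\{3/2,5/2,\dots\}$, with $\lambda\ge9600k$ if $k\ge3$. Fix $p\ge14\lambda$. For every sufficiently large multiple $n$ of $k(k-1)$, put*
$$v=2n+1,\qquad b=\frac{\lambda v(v-1)}{k(k-1)}.$$
*Then RGDs with parameters $(v,b,k)$ exist, and none is $\Phi_p$-optimal.*

Let $\Lambda(k,p)$ be the infimum of the numbers $x$ such that, for all sufficiently large $v$, the conjecture holds for $\Phi_p$ whenever $\lambda\ge x$. Theorems 1 and 4 give
$$\frac p{14}-1\ \le\ \Lambda(k,p)\ \le\ C_0(k+p).$$
The lower bound holds for $p\ge21$ when $k=2$, and for $p\ge14(9600k+1)$ in general. In these ranges $\Lambda(k,p)$ has order $p$.

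Failures for the E-criterion were already known. In Theorem 4, one finite $p$ gives failures for arbitrarily large $v$, with replication proportional to $v$.

## 4 Implications for tournament design

Suppose that $v$ players are to meet in groups of size $k$, with equally many appearances each. Above the threshold, the organizer can choose the pairwise meeting counts first and form the groups afterwards without losing optimality.

**Corollary 5.** *Assume the hypotheses of Theorem 1 and let $v$ divide $bk$. The optimal designs for $(v,b,k)$ and for $(v,m,2)$ have the same set of concurrence graphs. These are exactly the minimizers of $\Psi_p$ among the graphs*
$$\lfloor\lambda\rfloor K_v+H,$$
*where $H$ is simple and regular of degree $(\lambda-\lfloor\lambda\rfloor)(v-1)$.*

## 5 Examples

**Example 6 (A design that beats every RGD).** Let $n$ be even and split $2n+1$ treatments into groups of sizes $n$ and $n+1$. Give concurrence $\ell+1$ to pairs in different groups and $\ell\ge1$ to pairs in the same group. Then lower the concurrence to $\ell-1$ on a perfect matching of the smaller group.

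The resulting graph $G^*$ is regular, has mean concurrence $\ell+\frac12$, and has three distinct concurrences. It is the competitor used to prove Theorem 4.

**Example 7 (An obstruction to forming blocks).** Take two groups of equal size, with concurrence $\ell\ge1$ within groups and $\ell+1$ between them. More than a fraction $(\ell+1)/(2\ell+1)$ of the edges cross between the groups. In a binary block, at most a fraction $k/(2k-2)$ of the pairs cross.

No binary design therefore has this graph if $\ell\le(k-2)/2$. The linear dependence on $k$ in Proposition 3 cannot be improved.

## 6 Discussion

A constant mean concurrence suffices for the John–Mitchell conjecture under each criterion $\Phi_p$ with $p<\infty$, and the constant must grow linearly in $p$.

Theorem 4 does not apply to the A- or D-criterion, so the best threshold for these may be much smaller than ours. Example 7 shows that our method needs $\lambda\gtrsim k$, but does not show that Theorem 1 does. We have not optimized $C_0$, and $v_0(k)$ inherits the large constants of the decomposition theorem. Allowing $k$ to grow with $v$ at a useful rate remains open.

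## A Appendix

Section A.1 proves Theorem 1 and two supporting lemmas. Section A.2 proves Proposition 3 and the corollaries. Section A.3 proves Theorem 4.

### A.1 Proof of Theorem 1

Put
$$a=\lambda v,\qquad \varepsilon=\frac{p+2}{\lambda}\le\frac1{C_0}.$$
By choosing $C_0$ large, we may assume that $\varepsilon$ is below any required absolute constant. Note that $1/\lambda\le\varepsilon$ and $a/(p+1)\ge v/\varepsilon$. Until Step 5 we only need $v\ge\max\{19,k^2\}$.

For $y>-a$, define
$$\varphi(y)=\frac{h_p(a+y)-h_p(a)-h_p'(a)y}{h_p''(a)}.$$
This function is convex, $\varphi(0)=\varphi'(0)=0$, and $\varphi''(y)=(1+y/a)^{-p-2}$. Hence
$$|\varphi''(y)-1|\le\frac{2\varepsilon|y|}{v}\qquad\text{whenever }\varepsilon|y|\le v/4.\tag{1}$$

For a graph with $m-t$ edges, put $E=L-a\Pi$. Then $E\mathbf 1=0$, the other eigenvalues of $E$ are $\mu_i-a$, and $\operatorname{tr}E=-2t$. Minimizing $\Psi_p$ is equivalent to minimizing
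$$F(G)=-\frac a{p+1}\operatorname{tr}E+\operatorname{tr}\varphi(E),\tag{2}$$
where $F=\infty$ for disconnected graphs.

Let $\mathcal R$ be the finite class of graphs for which there are integers $r_i$ with $\sum_i r_i=bk$ such that every $qr_i-d_i$ is nonnegative and even. Every design has its graph in $\mathcal R$, because
$$d_i=qr_i-\sum_Bn_{iB}(n_{iB}-1).$$
A design is binary exactly when its graph has $m$ edges. Let $G$ be any minimizer of $F$ over $\mathcal R$.

**Step 1. A Frobenius bound.**

Choose integers $r_i^0$ that sum to $bk$ and differ by at most one. Put $\ell=\lfloor\lambda\rfloor-2$. The numbers $f(i)=qr_i^0-\ell(v-1)$ lie in $[v,4v]$ and have even sum.

Apply Lemma 8 below with $\Gamma=K_v$ and $M=72$. It gives a graph with degrees $f(i)$ and multiplicities at most $72$. Adding $\ell K_v$ produces $G_0\in\mathcal R$ with $m$ edges and
$$\|E(G_0)\|_F^2\le72^2v^2+q^2v\le73^2v^2.$$
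By Lemma 9, the matrix $E=E(G)$ satisfies $\|E\|_F\le Cv$.

Define
$$N=\varphi'(E),\qquad R=N-E,\qquad \rho=\max_i\|E_i\|,\qquad \eta=\max_{i,j}|R_{ij}|.$$
By (1), $R=E\,\omega(E)\,E$ for a function $\omega$ bounded by $\varepsilon/v$ on the spectrum of $E$. Consequently,
$$N\mathbf 1=0,\qquad\|N\|_F\le Cv,\qquad\|R_i\|\le C\varepsilon\|E_i\|,\qquad\eta\le\frac{\varepsilon\rho^2}{v}\le C\varepsilon\rho.\tag{3}$$
In particular,
$$\langle E_i,N_i\rangle\ge\tfrac12\|E_i\|^2.\tag{4}$$

Suppose that another graph in $\mathcal R$ has Laplacian $L+V$, with $\|V\|_F\le v$. The function $\varphi(y)-(\frac12+C\varepsilon)y^2$ is concave on an interval containing the spectra of $E$ and $E+V$. The trace of a concave function is concave on symmetric matrices, so it lies below its tangent at $E$. Minimality of $G$ therefore gives
$$0\le-\frac a{p+1}\operatorname{tr}V+\langle N,V\rangle+\Big(\frac12+C\varepsilon\Big)\|V\|_F^2.\tag{5}$$

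**Step 2. Three local moves.**

*Adding an edge.* Suppose that $G$ has fewer than $m$ edges. Then $qr_x-d_x\ge2$ for some $x$. There is an edge $yz$ avoiding $x$, since otherwise
$$(v-1)(a-Cv)\le\operatorname{tr}L=2d_x\le2(a+Cv),$$
which is false for small $\varepsilon$.

Replace $yz$ by $xy$ and $xz$. The new graph is in $\mathcal R$, with $\operatorname{tr}V=2$ and $\|V\|_F^2=10$. Inequality (5) gives $0\le-2v/\varepsilon+Cv$, a contradiction. Thus $G$ has $m$ edges, and
$$d_i=qr_i,\qquad E_{ii}=d_i-\lambda(v-1),\qquad E_{ij}=\lambda-\lambda_{ij}\quad(i\ne j).$$
Since $|E_{ii}|\le Cv$, we also have $\lambda v/2\le d_i\le2\lambda v$.

*Transferring a replication.* Suppose that $\Delta=d_x-d_u\ge2q$. Repeat the following operation $q$ times: choose $w\notin\{x,u\}$ whose current multiplicities satisfy $\lambda_{xw}>\lambda_{uw}$, and replace one edge $xw$ by $uw$. Such a vertex exists because the current degree of $x$ exceeds that of $u$. The final graph is in $\mathcal R$.

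These operations do not increase $\sum_{i<j}\lambda_{ij}^2$, and they decrease $\sum_i d_i^2$ by $2q(\Delta-q)$. As $\operatorname{tr}V=0$ and $V\mathbf 1=0$,
$$\langle E,V\rangle+\tfrac12\|V\|_F^2=\tfrac12\big(\operatorname{tr}(L+V)^2-\operatorname{tr}L^2\big)\le-q(\Delta-q).$$
Moreover, $\sum_{i,j}|V_{ij}|\le6q$ and $\|V\|_F^2\le6q^2$. Inequality (5) yields $\Delta-q\le6\eta+C\varepsilon q$, and hence $\Delta\le24\eta$.

Degree differences are multiples of $q$, so
$$\max_{x,u}|d_x-d_u|\le\max\{q,24\eta\}.\tag{6}$$
Together with (3), this gives
$$|E_{ii}N_{ii}|\le C(q^2+\varepsilon^2\rho^2).\tag{7}$$

*Switching two edges.* We use the classical degree-preserving switch (Hakimi, 1962). Suppose that $\lambda_{ij}\ge1$, $\lambda_{i'j'}\ge1$, $i\ne j'$ and $i'\ne j$. We claim that
$$X:=N_{ij}+N_{i'j'}-N_{ij'}-N_{i'j}\ge-2-C\varepsilon.\tag{8}$$
If $i=i'$ or $j=j'$, then $X=0$. Otherwise the four vertices are distinct. Replace $ij,i'j'$ by $ij',i'j$. Then $\operatorname{tr}V=0$, $\langle N,V\rangle=2X$ and $\|V\|_F^2=8$, so (5) proves the claim.

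**Step 3. Bounding each row.**

We average (8) in two ways. Whether or not a switch is admissible, $|X|\le Cv$ by (3).

First fix $i,j$ with $\lambda_{ij}\ge1$. Choose the ordered pair $(i',j')$ with probability $\lambda_{i'j'}/(2m)$. The event that $j'=i$ or $i'=j$ has probability at most $(d_i+d_j)/(2m)\le C/v$. Therefore $\mathbb EX\ge-C$.

The matrix of multiplicities has Frobenius norm at most $2\lambda v$, and $2m=\lambda v(v-1)$. Cauchy–Schwarz gives $|\mathbb EN_{i'j'}|\le C$. Since $N\mathbf 1=0$,
$$|\mathbb EN_{ij'}|=\frac1{2m}\Big|\sum_wE_{ww}N_{iw}\Big|\le\frac{\|E\|_F\|N\|_F}{2m}\le C.$$
The same bound holds for $\mathbb EN_{i'j}$. We conclude that
$$N_{ij}\ge-C\qquad\text{whenever }\lambda_{ij}\ge1.\tag{9}$$

Next fix any $i\ne j$. Independently choose $j'$ with probability $\lambda_{ij'}/d_i$ and $i'$ with probability $\lambda_{ji'}/d_j$. The probability vector of $j'$ is
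$$P_i=\frac{\lambda\mathbf 1-z_i}{d_i},\qquad z_i=\lambda e_i+E_i-E_{ii}e_i,\qquad\|z_i\|\le\lambda+\rho,$$
and that of $i'$ is $P_j$.

Apply (8) to the edges $(i,j')$ and $(i',j)$. This is admissible unless $i'=j'$, which has probability at most
$$\|P_i\|\|P_j\|\le\frac Cv+\frac{C\rho^2}{\lambda^2v^2}.$$
Thus
$$N_{ij}\le\mathbb EN_{ij'}+\mathbb EN_{i'j}-\mathbb EN_{i'j'}+C+\frac{C\rho^2}{\lambda^2v}.\tag{10}$$

Using $N\mathbf 1=0$ again,
$$|\mathbb EN_{i'j'}|=\frac{|z_j^\top Nz_i|}{d_id_j}\le\frac Cv+\frac{C\rho^2}{\lambda^2v}.$$
By (3), (4), (7) and $q^2\le v$,
$$\mathbb EN_{ij'}=-\frac{\lambda N_{ii}+\langle E_i,N_i\rangle-E_{ii}N_{ii}}{d_i}\le C+\frac{C\varepsilon^2\rho^2-\|E_i\|^2/4}{\lambda v}.$$
The analogous bound holds for $\mathbb EN_{i'j}$, and there we drop the negative term. Substituting in (10) and using $1/\lambda\le\varepsilon$ gives
$$N_{ij}\le C+\frac{C\varepsilon\rho^2-\|E_i\|^2/4}{\lambda v}\qquad(i\ne j).\tag{11}$$

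Now choose $i$ with $\|E_i\|=\rho$. For small $\varepsilon$, (11) gives $N_{ij}\le C$ for every $j\ne i$. If $E_{ij}<0$, then $\lambda_{ij}\ge1$ and (9) applies. For either sign of $E_{ij}$, it follows that $E_{ij}N_{ij}\le C|E_{ij}|$.

Summing over $j$ and using (4) and (7),
$$\tfrac12\rho^2\le C\sqrt v\,\rho+C(q^2+\varepsilon^2\rho^2).$$
Therefore $\rho\le C\sqrt v$. By (3), we obtain the entrywise estimate
$$\max_{i,j}|N_{ij}-E_{ij}|=\eta\le C\varepsilon.\tag{12}$$

**Step 4. The structure of the minimizer.**

Inequalities (11) and (12) give $E_{ij}\le C$ for all $i\ne j$. Inequalities (9) and (12) give $E_{ij}\ge-C$ when $\lambda_{ij}\ge1$, and otherwise $E_{ij}=\lambda>0$. Hence there is an absolute integer $K$ such that
$$|\lambda_{ij}-\lambda|\le K\qquad(i\ne j).\tag{13}$$
By (6) and (12), the degrees differ by at most $q$. Thus the $r_i$ differ by at most one.

Suppose that $i,j,j'$ are distinct, $d_j-d_{j'}\le1$, and $\lambda_{ij}\ge\lambda_{ij'}+2$. Then
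$$\sum_{i'\notin\{i,j,j'\}}(\lambda_{i'j'}-\lambda_{i'j})=d_{j'}-d_j+\lambda_{ij}-\lambda_{ij'}\ge1.$$
Some $i'$ therefore satisfies $\lambda_{i'j'}\ge\lambda_{i'j}+1$. By (12), the corresponding switch has $X\le-3+C\varepsilon$. This contradicts (8), so $G$ satisfies conclusion 3.

**Step 5. Returning to designs.**

The graph $G$ is $k$-divisible and satisfies (13). Take $C_0\ge4800K$ and $v_0(k)$ large enough for Proposition 3. Then $G$ is the graph of a binary design with $b$ blocks. For $k=2$ this is immediate and needs no further restriction on $v$.

The minimum over designs thus equals the minimum over $\mathcal R$. The graph of every optimal design is therefore a minimizer over $\mathcal R$, and Steps 2–4 give conclusions 1–3 for it.

If $v$ divides $bk$, all replications are equal. The concurrences of each treatment then have mean $\lambda$ and differ by at most one. The design is an RGD. ∎

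**Lemma 8.** *Let $\Gamma$ be a simple graph on $[v]$ whose complement has maximum degree at most $D$. Let $M\ge1$ be an integer. Suppose that $f:[v]\to\mathbb Z$ has even sum and $1\le f_1\le f(i)\le f_2$ for all $i$. Put $T=1+D+f_2/M$. If*
$$(f_1+2f_2)T<f_1v,$$
*then there is a graph supported on $\Gamma$, with multiplicities at most $M$ and degrees $f(i)$.*

*Proof.* Among graphs supported on $\Gamma$ with multiplicities at most $M$ and degrees at most $f$, choose one with the most edges. Say that $z$ is *blocked* for $x$ if $z=x$, if $xz\notin\Gamma$, or if $xz$ has multiplicity $M$. At most $T$ vertices are blocked for any given vertex.

Call a vertex *deficient* if its degree is below its prescribed value. By maximality, deficient vertices are blocked for one another, so there are at most $T$ of them.

Suppose that one exists. The total deficiency is even. We can therefore choose deficient $x,y$ such that either $x\ne y$, or $x=y$ has deficiency at least two.

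Counting multiplicity, there are at least $f_1(v-T)>2f_2T$ oriented edges. Some oriented edge $(z,z')$ thus has $z$ unblocked for $x$ and $z'$ unblocked for $y$. Neither endpoint is deficient. Replacing $zz'$ by $xz$ and $yz'$ contradicts maximality. ∎

**Lemma 9.** *Suppose that $G_0$ has $m$ edges and $\|E(G_0)\|_F\le Kv$, where $K\varepsilon\le1/8$. If $G$ has at most $m$ edges and $F(G)\le F(G_0)$, then $\|E(G)\|_F\le2Kv$.*

*Proof.* By (1), $y^2/4\le\varphi(y)\le3y^2/4$ for $|y|\le2Kv$. The first term in (2) is nonnegative for $G$ and zero for $G_0$. Hence
$$\operatorname{tr}\varphi(E(G))\le\tfrac34K^2v^2.$$
Convexity gives $\varphi(y)\ge K^2v^2$ for $|y|\ge2Kv$. All eigenvalues of $E(G)$ therefore lie in $[-2Kv,2Kv]$, and $\|E(G)\|_F^2\le3K^2v^2$. ∎

### A.2 Proofs of Proposition 3 and the corollaries

We use the following published result. It follows from Barber et al. (2016) and Dross (2016) for $k=3$, and from Glock et al. (2019) and Montgomery (2019) for $k\ge4$.

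**Decomposition theorem.** *For every $k\ge3$ and all sufficiently large $v$, every $k$-divisible simple graph on $v$ vertices with minimum degree at least $(1-1/(200k))v$ is an edge-disjoint union of copies of $K_k$.*

*Proof of Proposition 3.* The case $k=2$ is trivial, so let $k\ge3$. We split the graph into dense simple layers and decompose them in turn.

Put $\ell=\lceil\lambda+K\rceil$ and $u_{ij}=\ell-\lambda_{ij}\in[0,3K]$. For $s\in[\ell]$, let the layer $\Gamma_s$ contain every pair $ij$ except those satisfying
$$s-i-j\equiv0,1,\dots,u_{ij}-1\pmod\ell.$$
Each pair belongs to exactly $\lambda_{ij}$ layers. For large $v$, the complement of each layer has maximum degree at most
$$3K(v/\ell+1)\le v/(800k).$$

When we reach a layer, the previously uncovered edges will form a simple graph $Y$ of maximum degree at most $2q$. Initially $Y$ is empty.

First cover $Y$. Extend each of its edges to a copy of $K_k$ by choosing $k-2$ additional vertices and using unused edges of the current layer. Exclude any vertex already chosen as an additional vertex $4k^2$ times. Since $Y$ has at most $qv$ edges, at most $v/4$ vertices are excluded. Each vertex lies in at most $2q+4k^2$ of these cliques and loses at most $5k^3$ layer edges. Every choice must therefore avoid at most
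$$v/4+k\big(1+v/(800k)+5k^3\big)<v$$
vertices, so the procedure succeeds. Let $\Gamma$ be the remaining part of the layer.

If this is not the last layer, we make $\Gamma$ divisible. Choose $f(i)\in\{1,\dots,q\}$ congruent to $\deg_\Gamma(i)$ modulo $q$. Then add $q$ to fewer than $k$ of these values so that
$$\sum_i\big(\deg_\Gamma(i)-f(i)\big)\equiv0\pmod{kq}.$$
The sum of $f$ is even because $kq$ is even.

Lemma 8 applies with $M=f_1=1$, $f_2=2q$ and $D=v/(400k)$. It gives a subgraph $Y'\subseteq\Gamma$ with degrees $f$. The graph $\Gamma-Y'$ is $k$-divisible, and for large $v$ it meets the minimum degree condition of the decomposition theorem. Decompose it and pass $Y'$ to the next layer.

At the last layer, $\Gamma$ is already $k$-divisible, since it is obtained from the original graph by deleting copies of $K_k$. The decomposition theorem completes the construction. ∎

*Proof of Corollary 2.* If an RGD exists, then $v$ divides $bk$. For $v\ge v_0(k)$, apply Theorem 1 with $C_k\ge kC_0$.

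For $v<v_0(k)$, we use the moment comparison of Cheng (1992). Choose $C_k$ so that $\varepsilon v^2$ is below a small absolute constant. Let $G_0$ be the graph of an RGD and let $G$ be that of an optimal design. We have $\|E(G_0)\|_F\le v$, so Lemma 9 gives $\|E(G)\|_F\le2v$.

If $G$ had fewer than $m$ edges, then $F(G)\ge2v/\varepsilon>v^2\ge F(G_0)$. Hence the optimal design is binary. By (1), both graphs satisfy
$$F=\tfrac12\|E\|_F^2+O(\varepsilon v^2).$$
It follows that $\operatorname{tr}L(G)^2-\operatorname{tr}L(G_0)^2<1$. This difference is an integer, so it is at most zero.

Finally,
$$\operatorname{tr}L^2=\sum_id_i^2+2\sum_{i<j}\lambda_{ij}^2.$$
Among graphs with $m$ edges, $G_0$ minimizes both sums. Thus $G$ does too. Its degrees are equal and its multiplicities differ by at most one. ∎

*Proof of Corollary 5.* The two parameter sets have the same mean concurrence, and $v$ divides $2m$. Theorem 1 applies to both and shows that every optimal graph has the stated form. Conversely, every graph of that form is $k$-divisible. By Proposition 3 with $K=1$, it is realized with both block sizes. ∎

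### A.3 Proof of Theorem 4

Write $\lambda=\ell+\frac12$. The graph $G^*$ of Example 6 has degree $2\lambda n$. The same is true of $\ell K_v+H$ for every simple $n$-regular graph $H$ on $v=2n+1$ vertices, and such an $H$ exists because $n$ is even.

All these graphs are $k$-divisible. Proposition 3 with $K=2$ realizes them as designs when $k\ge3$, and realization is automatic when $k=2$. It remains to prove that
$$\Psi_p(\ell K_v+H)>\Psi_p(G^*)$$
for every such $H$. Throughout this section, $\ell$ and $p$ are fixed, $n\to\infty$, and error terms are uniform in $H$.

Define $\varphi$ as in Section A.1, but with $a=\ell v+n$. All the graphs have the same trace, so it suffices to compare $\sum_{i\ge2}\varphi(\mu_i-a)$. Put
$$\psi(x)=\frac{\varphi(x)}{x^2}=\int_0^1(1-s)(1+sx/a)^{-p-2}\,ds,\qquad\beta=\frac{\varphi'(n)}n.$$
The function $\psi$ is strictly decreasing, with $\psi(0)=\frac12$. By convexity and $p\ge14\lambda$, for large $n$,
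$$\psi(n)\le\beta\le\frac a{(p+1)n}\le\frac17.\tag{14}$$

**Step 1. The competitor.**

The graph $G^*-\ell K_v$ is $K_{n,n+1}$ with a matching of weight $-1$ on the smaller side. On vectors constant on each side, its adjacency matrix has eigenvalues $n$ and $-(n+1)$. On the orthogonal complement, it has eigenvalue $0$ with multiplicity $n$, and $n-1$ eigenvalues equal to $\pm1$.

The value of the objective for $G^*$ is therefore
$$\varphi(n+1)+\frac n2+O(1)=\varphi(n)+\beta n+\frac n2+O(1).\tag{15}$$

**Step 2. Triangles in $H$.**

For $n>16$, the number $\tau$ of triangles in $H$ exceeds $n^2/8$. Quadratic bounds of this kind are known (Cambie et al., 2023); we include the short argument needed here.

Suppose that $\tau\le n^2/8$. Some vertex $w$ lies in $t\le3n/16$ triangles. Let $X$ be its neighbourhood and let $U=[v]\setminus X$. Then $|X|=n$, $|U|=n+1$, and $X$ spans $t$ edges. Comparing degree sums shows that $U$ spans $n/2+t$ edges.

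The endpoints of an edge in $U$ have degrees within $U$ summing to at most $n/2+t+1$. They therefore have at least $n/2-t-1$ common neighbours in $X$. This gives
$$\tau\ge\frac n2\Big(\frac{5n}{16}-1\Big)>\frac{n^2}8,$$
a contradiction.

**Step 3. A bound for every RGD.**

As in Cheng (1978), we separate the largest eigenvalue from the others. Let $x_1\ge\dots\ge x_{2n}$ be the negatives of the adjacency eigenvalues of $H$ on $\mathbf 1^\perp$. These are the numbers $\mu_i-a$ for $\ell K_v+H$. They satisfy
$$x_i\le n,\qquad\sum_ix_i=n,\qquad\sum_ix_i^2=n(n+1),\qquad6\tau=n^3-\sum_ix_i^3.$$
Since $\psi(x_1)\ge\psi(n)$,
$$\sum_i\varphi(x_i)\ge\varphi(n)+n\psi(n)+S,\qquad S=\sum_{i\ge2}x_i^2\big(\psi(x_i)-\psi(n)\big).\tag{16}$$

Put $B=\sum_{i\ge2}x_i^2$. We claim that $B\ge(\frac32-o(1))n$. We may assume that $B\le2n$. Then $x_1\ge n-1$, and Step 2 gives
$$3n^2(n-x_1)\ge n^3-x_1^3\ge6\tau-B^{3/2}\ge\big(\tfrac34-o(1)\big)n^2.$$
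Hence
$$B=n+(n-x_1)(n+x_1)\ge\big(\tfrac32-o(1)\big)n,$$
as claimed.

Suppose first that $B\ge n^{3/2}$. For $i\ge2$ we have $x_i\le\sqrt{n(n+1)/2}\le3n/4$. The difference $\psi(3n/4)-\psi(n)$ tends to a positive limit. Thus $S/n\to\infty$, and (16) exceeds (15).

Suppose instead that $B<n^{3/2}$. Then $|x_i|\le n^{3/4}$ for $i\ge2$, so $\psi(x_i)=\frac12+o(1)$. It follows that
$$S\ge\tfrac32n\big(\tfrac12-\psi(n)\big)-o(n).$$
By (14), the right side of (16) exceeds (15) by at least
$$n\Big(\frac14-\frac{\psi(n)}2-\beta\Big)-o(n)\ge\frac n{28}-o(n).$$
For large $n$, every RGD is therefore strictly worse than $G^*$. ∎
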